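\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{assumptions}[equation]{Assumptions}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\e}{\epsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\var}{var}
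\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alg}{Alg}

\begin{document}
\title[Standard conjecture $D$ for Landau--Ginzburg models]{Standard conjecture $D$ for matrix factorizations with proper singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a function on a smooth quasi-projective variety $X$ in characteristic $0$ whose zero fiber has proper singular locus. We show that the Euler pairing on matrix factorizations of $f$ obeys the Hodge--Riemann relations, whatever the dimension of the singular locus. We deduce that numerical and homological equivalence agree for these categories when $\dim X\le 6$, and that their agreement in all dimensions is equivalent to Grothendieck's Standard Conjecture $D$ over $\C$. This extends the theorem of Brown and Walker on isolated singularities.
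\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $0$. The noncommutative Conjecture $D_{nc}$ of Marcolli and Tabuada \cite{MT} asks that a $K$-theory class which is invisible to the Euler pairing have zero Chern character. Brown and Walker \cite{BW} proved its $\Z/2$-graded form for matrix factorizations of an isolated hypersurface singularity, and B.~Kim and T.~Kim \cite{KK} added a finite group action. In this paper the singular locus may have any dimension. We ask only that it be proper, so that the Euler pairing is defined.

We first recall the conjectures involved.

\subsection{The classical conjectures}
Let $Y$ be a smooth projective complex variety with an ample class $L$. Conjecture $D(Y)$ says that the intersection pairing is non-degenerate on the algebraic classes in $H^*(Y;\Q)$. Conjecture $B(Y)$ says that the operator $\Lambda$ completing $L$ and the grading to an $\mathfrak{sl}_2$-triple is induced by a cycle on $Y\times Y$. It is known that $D(Y\times Y)$ implies $B(Y)$ \cite{Kl}. Lieberman \cite{Li} proved $D(Y)$ for $\dim Y\le 4$. To our knowledge it is open for fivefolds.

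\subsection{Landau--Ginzburg models}
A \emph{proper Landau--Ginzburg (LG) model} of dimension $n$ is a smooth quasi-projective $k$-variety $X$ of dimension $n$ with a non-zero-divisor $f\in\Gamma(X,\cO_X)$, such that the singular locus $Z$ of the scheme $X_0=f^{-1}(0)$ is proper over $k$. The fiber $X_0$ need not be reduced. The differential $\Z/2$-graded category $mf(X,f)$ of matrix factorizations is then smooth and proper \cite[Theorem 8.1.1]{Pr}.

As in \cite{BW}, $K_0(mf(X,f))$ is the Grothendieck group of the \emph{idempotent completion}. It carries the Euler pairing
\[
\chi(E,E')=\dim_kH^0\Hom(E,E')-\dim_kH^1\Hom(E,E'),
\]
and a Chern character $ch_{HP}$ with values in $\Z/2$-graded periodic cyclic homology. A class $\alpha\in K_0(mf(X,f))_\Q$ is \emph{numerically trivial} if $\chi(\alpha,-)=0$, and \emph{homologically trivial} if $ch_{HP}(\alpha)=0$. Homologically trivial classes are numerically trivial \cite{Shk}. Conjecture $D_{nc}$ for $mf(X,f)$ is the converse.

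\subsection{Main theorem}

\begin{thm}\label{main}
Let $(X,f)$ be a proper LG model of dimension $n$ over a field of characteristic $0$, with singular locus $Z$.
\begin{enumerate}
\item[(a)] If $n\le 6$, then Conjecture $D_{nc}$ holds for $mf(X,f)$.
\item[(b)] Suppose that $Z$ is finite, or that $n$ is even and $\dim Z\le 1$. Then $\chi(\alpha,\alpha)\ge0$ for every $\alpha\in K_0(mf(X,f))_\Q$, with equality exactly when $ch_{HP}(\alpha)=0$. In particular Conjecture $D_{nc}$ holds.
\item[(c)] If Conjecture $D$ holds for all smooth projective complex varieties, then Conjecture $D_{nc}$ holds for $mf(X,f)$, with no condition on $n$ or $Z$.
\end{enumerate}
Conversely, Conjecture $D_{nc}$ for proper complex LG models of dimension $n$ implies Conjecture $D$ for smooth projective complex varieties of dimension $n-2$.
\end{thm}

The case of finite $Z$ is the main theorem of \cite{BW}, which our proof does not use. We do not prove $D_{nc}$ unconditionally for all proper LG models: by the theorem, that statement is equivalent to Grothendieck's conjecture over $\C$. Part (a) contains Lieberman's theorem, and replacing $6$ by $7$ would settle Conjecture $D$ for fivefolds. Semi-definiteness can fail as soon as one leaves the range in (b) (Remark \ref{sharp}).

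What replaces semi-definiteness in general is the following Hodge index theorem, which is unconditional. Let $\phi_f$ be the complex of rational vanishing cycles, normalized so that $\phi_f[n]$ is perverse.

\begin{thm}\label{index}
Let $(X,f)$ be a proper complex LG model of any dimension $n$. Let $\cL$ be an ample line bundle on $X$, and put $L=c_1(\cL)$ and $\lambda=1-[\cL^{-1}]$. The Chern character
\[
ch_\phi:K_0(mf(X,f))_\Q\longrightarrow\bigoplus_pH^{2p}(Z,\phi_f)
\]
constructed in Sections \ref{sec:ch} and \ref{sec:pos} has the following properties.
\begin{enumerate}
\item If $ch_\phi(\alpha)=0$, then $ch_{HP}(\alpha)=0$.
\item Suppose that the lowest nonzero component $a$ of $ch_\phi(\alpha)$ has degree $2p\le n$, and that $L^{n-2p+1}a=0$. Then $\chi(\alpha,\lambda^{n-2p}\alpha)>0$.
\end{enumerate}
\end{thm}

We follow the plan of \cite{BW}, which is to map $K_0$ to a polarized Hodge-theoretic object and compare the pairings. The main new difficulty is the idempotent completion. The classes that do not come from sheaves on $X_0$ are measured by $K_{-1}(X_0)$. At an isolated singularity one removes this group by henselizing, but here we have to work with it. After reducing to a projective family over $\C$ (Section \ref{sec:red}), we proceed in four steps.
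\begin{enumerate}
\item The monodromy invariant Hodge classes in vanishing cohomology form a sum $\sV\oplus\sU$, with $\sV$ in the even and $\sU$ in the odd cohomology of $X_0$. Both summands satisfy hard Lefschetz and the Hodge--Riemann relations (Proposition \ref{HR}).
\item The map $ch_\phi$ lands in $\sV\oplus\sU$, and its second component is the Chern character of $K_{-1}(X_0)$. Its kernel is killed by $ch_{HP}$ (Propositions \ref{chprop} and \ref{kernel}).
\item The Euler pairing is an intersection form on $\sV$ plus a linking form on $\sU$, and the two have the same sign (Theorem \ref{RR}).
\item Conjecture $D_{nc}$ now follows if the inverse of the Lefschetz operator preserves the leading terms of algebraic classes. For $n\le6$ we deduce this from a Lefschetz $(1,1)$-theorem for $K_{-1}$ of a non-reduced normal crossing divisor (Appendix \ref{app}).
\end{enumerate}

\begin{rem}
The link between matrix factorizations and vanishing cycles is developed in \cite{Ef,BRTV,PT}, and the last two papers contain Chern characters with values in monodromy invariant vanishing cohomology. For factorizations themselves, as opposed to their summands, Shoemaker \cite{Sho1,Sho2} has constructed a topological Chern character and proved a Riemann--Roch formula. The symbol \eqref{symbol}, a form of Lemma \ref{periodic}(3), and formula \eqref{seifert} in that setting appear in \cite{Sho2}. Consequences of the standard conjectures for cycles on a semistable fiber were studied in \cite{BGS}. Step (4) is modeled on the arguments of \cite{Kl,Li}.
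\end{rem}

\subsection{Application to finite quotients}
Restricting to fixed loci, as is done in \cite{KK} for isolated singularities, we obtain the following in Section \ref{sec:quot}.

\begin{cor}\label{quot}
Let a finite group $G$ act on a proper complex LG model $(X,f)$, preserving $f$. Suppose that $\dim X\le6$ and that no fixed locus $X^g$ has a five-dimensional component inside $X_0$. Then Conjecture $D_{nc}$ holds for $mf([X/G],f)$. If Conjecture $D$ holds over $\C$, both hypotheses may be dropped.
\end{cor}

\section{Background}

\subsection{Matrix factorizations}
Let $f$ be any function on a smooth quasi-projective variety $X$. A \emph{factorization} is a $\Z/2$-graded vector bundle $P$ with maps $d_1:P_1\to P_0$ and $d_0:P_0\to P_1$ such that $d=d_0+d_1$ has square $f$. Factorizations are the objects of $mf(X,f)$, and the morphism complexes are the derived global sections of $\mathcal{H}om$. We write $MF(X,f)$ for the idempotent completion.

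We use the following facts from \cite{Or,Pr}. The categories $MF(-,f)$ form a Zariski sheaf. Pullback along a proper map has a right adjoint, which satisfies the projection formula. Kn\"orrer periodicity gives $MF(Y\times\A^2,xy)\simeq MF(Y,0)$. If $f$ is a non-zero-divisor, then $P\mapsto\coker(d_1)$ identifies $mf(X,f)$ with $D^b(X_0)/\Perf(X_0)$. Write $q:D^b(X_0)\to MF(X,f)$ for the resulting functor. By \cite{Schl} there is an exact sequence
\begin{equation}\label{loc}
K_0(X_0)\to G_0(X_0)\xrightarrow{q}K_0(mf(X,f))\xrightarrow{\partial}K_{-1}(X_0)\to0 .
\end{equation}

Now let $k=\C$. A factorization with Hermitian metrics has a \emph{symbol}
\begin{equation}\label{symbol}
\sigma_P=d_1+d_0^*:P_1\to P_0 .
\end{equation}
It defines a class in topological $K$-theory relative to the locus where it is invertible. We have
\begin{equation}\label{square}
(d+d^*)^2=2\re f+dd^*+d^*d .
\end{equation}
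So at a point with $\re f\ge0$ the symbol is invertible, unless $f=0$ and the fiber of $P$ is not exact.

Let $Y$ be a smooth quasi-projective complex variety. An object $E$ of $MF(Y,0)$ has coherent homology sheaves, and we put
\[
e(E)=[H_0E]-[H_1E]\in K_0(Y).
\]
If $E$ is exact off a closed subset $C$, then $e(E)$ is defined with supports in $C$. Recall that $HP_0(MF(Y,0))=H^{\ev}(Y;\C)((z))$, where $z$ is the cyclic parameter.

\begin{lem}\label{periodic}
\begin{enumerate}
\item The map $e$ commutes with pullback between smooth varieties, with or without supports. In $K_0(Y)$ we have $e(E^\vee)=e(E)^\vee$. Moreover $ch_{HP}(E)=ch(e(E))$.
\item Let $f$ be a non-zero-divisor on $X$, and let $\nu:Y\to X$ factor through $X_0$. For $\mathcal G\in D^b(X_0)$ we have $e(\nu^*q\mathcal G)=\nu^*[\mathcal G]$, where $[\mathcal G]$ is taken in $K_0(X)$.
\item If $P\in mf(Y,0)$ is exact off a nowhere dense closed subset $C$, then $ch(\sigma_P)=ch(e(P))$ in $H^{\ev}_C(Y;\Q)$.
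\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim follows from the Tor spectral sequence, which has finitely many columns since $Y$ is regular. For the others, Jouanolou's trick lets us assume that $Y$ is affine. If the homology of $E$ is projective, then $E$ is isomorphic to its homology. Otherwise, choose a map to $E$ from a free module with zero differential which is onto in homology. The homology of its cone has smaller projective dimension. Thus $K_0(MF(Y,0))$ is generated by vector bundles, for which the claims are clear.

(2) The group $G_0(X_0)$ is generated by the cokernels of factorizations $P$. For these, both sides equal $\nu^*([P_0]-[P_1])$.

(3) Pullback along a proper birational map of smooth varieties is injective on cohomology with supports. So we may assume that the bundles $\ker d_i$ on $Y\setminus C$ extend to subbundles $P'_i\subseteq P_i$. Then $d_i$ induces an injection $\bar d_i:P_i/P_i'\to P'_{1-i}$ with cokernel $H_{1-i}P$. With respect to the orthogonal splittings, $\sigma_P=\bar d_1\oplus\bar d_0^{\,*}$. Its class is $[\bar d_1]-[\bar d_0]$, which is the image of $e(P)$.
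\end{proof}

\subsection{Topological $K$-theory}\label{ktop}
Blanc's topological $K$-theory $K^{\tp}$ \cite[Theorem 1.1]{Bl} is a localizing invariant of $\C$-linear dg-categories. For a variety $Q$, possibly singular or non-reduced, $K^{\tp}(\Perf Q)=KU(Q(\C))$. The Chern character factors as $K\to K^{\tp}\to HP(-/\C)$. Since $HP(-/\C)$ maps to its $\Z/2$-graded version, $ch_{HP}$ also factors through $K_0^{\tp}$. D\'evissage identifies $K^{\tp}(D^bX_0)$ with $KU_{X_0}(X)$, compatibly with proper pushforward \cite{HLP}.

Fix a prime $\ell$, and let $K^\ell=(L_{K(1)}K)[1/\ell]$ be rationalized $\ell$-adic $K$-theory with the Bott element inverted. It is functorial for all exact functors, whether or not they are $\C$-linear. By Antieau--Heller \cite{AH}, algebraic and semi-topological $K$-theory agree with finite coefficients. Hence
\begin{equation}\label{ladic}
K^\ell_*(\mathcal A)=K_*^{\tp}(\mathcal A)\otimes\Q_\ell
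\end{equation}
whenever the groups $K_*^{\tp}(\mathcal A)$ are finitely generated. By Thomason's descent theorem (\cite{Th1}, \cite[Section 11]{TT}), for the schemes we consider, $K^\ell_i(Q)=\bigoplus_pH^{2p-i}_{\text{\'et}}(Q,\Q_\ell(p))$. This identification is natural and multiplicative, and it holds with supports.

\section{Reduction to a projective family over $\C$}\label{sec:red}

\begin{prop}\label{reduce}
Let $(X,f)$ be a proper LG model over $k$.
\begin{enumerate}
\item Extension of scalars along a field extension $k\subseteq k'$ preserves $\chi$. A class is numerically (resp.\ homologically) trivial if and only if its image is.
\item Let $\cL$ be ample on $X$. Then $X$ is a dense open subset of a smooth variety $\bar X$ such that $f$ extends to a projective map $\bar X\to\A^1$ and some positive power of $\cL$ extends to an ample bundle. The category $MF(X,f)$ is the direct factor of $MF(\bar X,f)$ formed by the objects supported on $Z$.
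\item Let $\pi:X'\to X$ be projective and birational, with $(X',f\pi)$ a proper LG model. Then $D_{nc}$ for $mf(X',f\pi)$ implies $D_{nc}$ for $mf(X,f)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Flat base change gives the claim about $\chi$. Since Hochschild homology is finite dimensional, $HP$ is extended along $k((z))\subseteq k'((z))$, which gives the claim about homological triviality.

It remains to show that a numerically trivial $\alpha$ stays so over $k'$. An object $E$ over $k'$ is defined over a smooth $k$-subalgebra $R\subseteq k'$. Since $Z$ is proper, the morphism complexes from the objects representing $\alpha$ to $E$ have finitely generated homology over $R$. After localizing $R$ this homology is free. If $k''$ is the residue field at a closed point, then
\[
\chi(\alpha_{k'},E)=\chi(\alpha_{k''},E_{k''})=[k'':k]^{-1}\chi(\alpha,\operatorname{Res}_{k''/k}E_{k''})=0 .
\]

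(2) Embed $X$ in $\mathbb P^N\times\A^1$ using a power of $\cL$ and $f$. Resolve the closure by blowing up centers disjoint from $X$. As $Z$ is proper, it is both open and closed in the singular locus of $\bar X_0$. The sheaf of categories $MF(-,f)$ vanishes off that locus, so it splits accordingly.

(3) By adjunction, $\pi^*$ preserves numerical triviality. It is injective on $HP$ because $\pi_*\pi^*\simeq\mathrm{id}$.
\end{proof}

Any triple $(X,f,\alpha)$ is defined over a finitely generated field, which embeds in $\C$. By (1), it is enough to prove Theorem \ref{main} over $\C$, one connected component at a time.

\section{The vanishing cohomology}\label{sec:van}

Except in the proofs of the results stated in the introduction, we work from now on in the following setting. Cohomology has rational coefficients.

\begin{assumptions}\label{ass}
The complex variety $X$ is smooth and connected of dimension $n$, and $f:X\to\A^1$ is projective and surjective. The line bundle $\cL$ is ample, and $L=c_1(\cL)$. The map $\nu:Y\to X_0$ is the disjoint union of projective resolutions of the reduced components of $X_0$. We also write $\nu$ for the map $Y\to X$.
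\end{assumptions}

\subsection{The Clemens--Schmid sequence}
For small $\e>0$, put
\[
X_\Delta=\{|f|\le\e\},\qquad X_\e=f^{-1}(\e),\qquad\Sigma=\{|f|=\e\},\qquad\Sigma_\pm=\Sigma\cap\{\pm\re f\ge0\}.
\]
Then $H^*(X_\Delta)=H^*(X_0)$, $H^*(X_\Delta,\Sigma)=H^*_{X_0}(X)$ and $H^*(\Sigma_+)=H^*(X_\e)$. The vanishing cohomology is
\[
\Phi^j=H^j(Z,\phi_f)=H^j(X_\Delta,\Sigma_+).
\]
These groups do not change when $\e$ shrinks. We write $H^j_{\lim}$ for $H^j(X_\e)$ with its limit mixed Hodge structure, $T$ for the monodromy, and $N$ for the logarithm of $T$ on the unipotent part. On that part, the weight filtration is the monodromy filtration of $N$ centered at $j$.

Since $X$ is smooth, there is an exact sequence of mixed Hodge structures
\begin{equation}\label{CS}
0\to (H^{j-2}_{\lim})_T(-1)\to H^j_{X_0}(X)\xrightarrow{\mu}H^j(X_0)\xrightarrow{\spe}(H^j_{\lim})^T\to0,
\end{equation}
with no hypothesis on $X_0$ \cite[Theorem 5.3]{KL}. The first map is the Gysin map. Put $V^j=\im\mu=\ker\spe$.

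\begin{lem}\label{weights}
\begin{enumerate}
\item $V^j$ is pure of weight $j$, it equals $\mu\nu_*H^{j-2}(Y)$, and $\nu^*$ is injective on it.
\item $\ker\mu\cap\im\nu_*=H^{j-2}(X_0)\cdot[X_0]$ inside $H^j_{X_0}(X)$.
\item The map $\spe$ identifies $W_{j-1}H^j(X_0)$ with $\ker N\cap\im N\subseteq H^j_{\lim}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[8.2.4, 8.2.5]{De}, $H^j(X_0)$ has weights $\le j$ and $\ker\nu^*=W_{j-1}$. Dually, $H^j_{X_0}(X)$ has weights $\ge j$ and $\im\nu_*=W_j$. This gives (1).

The unipotent part of $W_{j-2}H^{j-2}_{\lim}$ lies in $\ker N+\im N$. By strictness, $W_j\ker\mu$ is therefore the Gysin image of $\ker N=\im\spe$. The projection formula gives (2).

Part (3) follows from (1), strictness, and the equality $\ker N\cap W_{j-1}=\ker N\cap\im N$.
\end{proof}

Consider the restriction maps
\[
H^j_{X_0}(X)\xrightarrow{\iota}\Phi^j\xrightarrow{\rho}H^j(X_0),\qquad \var:\Phi^j\to H^j(\Sigma,\Sigma_+)\cong H^{j-1}(X_\e),
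\]
and the coboundary $\delta:H^{j-1}(X_\e)\to\Phi^j$. With the usual normalization of the last isomorphism,
\[
\rho\iota=\mu,\qquad\rho\delta=0,\qquad\var\iota=0,\qquad\var\delta=T-1 .
\]
The sequence of the pair $(X_\Delta,\Sigma_+)$ and \eqref{CS} give $\im\rho=\im\mu$, $\ker\rho=\im\delta$ and $\ker\delta=\ker(T-1)$. Hence $\Phi^j=\im\iota\oplus\im\delta$, and
\begin{equation}\label{split}
(\rho,\var):\Phi^j\xrightarrow{\ \cong\ }V^j\oplus(T-1)H^{j-1}(X_\e).
\end{equation}

\subsection{Hodge classes and their polarization}
Define rational vector spaces
\[
\sV^p=V^{2p}\cap F^p,\qquad \sU^p=W_{2p-2}H^{2p-1}(X_0)\cap F^{p-1},\qquad\Hg^p=\sV^p\oplus\sU^p .
\]
They vanish for $p\le0$. By Lemma \ref{weights}(3) and \eqref{split}, we may regard $\sU^p$ as a subspace of $\ker N\cap\im N$, and $\Hg^p$ as a subspace of $\Phi^{2p}$. In complementary degrees $p$ and $n-p$ we define
\[
S_V(v,\mu x)=\int_Xv\cup x,\qquad S_U(u,Ny)=\int_{X_\e}u\cup y .
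\]
The first form is well defined because $\mu$ is self-adjoint, and the second because $N$ is skew-adjoint. Both are symmetric, and $L$ is self-adjoint for them. We extend them by zero to the other pairs of degrees.

\begin{prop}\label{HR}
There is a sign $\kappa$, independent of $X$, $n$ and $p$, such that the form $S=S_V\oplus\kappa S_U$ satisfies the following for $2p\le n$.
\begin{enumerate}
\item $L^{n-2p}:\Hg^p\to\Hg^{n-p}$ is an isomorphism.
\item If $0\ne a\in\Hg^p$ and $L^{n-2p+1}a=0$, then $(-1)^pS(a,L^{n-2p}a)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat the two summands separately. Near $0$, the decomposition theorem writes $Rf_*\Q[n]$ as a sum of shifts of intersection complexes with full support and of skyscraper sheaves. The map from costalk to stalk cohomology at $0$ vanishes on the former and is bijective on the latter. So $V^{n+j}$ is the summand supported at $0$ of ${}^{\mathfrak p}H^j={}^{\mathfrak p}H^j(Rf_*\Q[n])$.

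By \cite[Th\'eor\`eme 5.3.1]{Sa}, $L^j:{}^{\mathfrak p}H^{-j}\to{}^{\mathfrak p}H^j(j)$ is an isomorphism of Hodge modules, and Poincar\'e duality polarizes the primitive parts. On the summand supported at $0$, the polarization is $S_V(-,L^j-)$ up to a sign depending only on $n$ and $j$. The same theorem applies to a constant map from a projective variety, so this sign is the classical one. This proves (1) and (2) for $\sV$.

For $\sU$, put $m=2p-1$. Hard Lefschetz on $X_\e$ makes $L^{n-2p}:H^m_{\lim}\to H_{\lim}^{2n-2-m}(n-2p)$ an isomorphism of mixed Hodge structures commuting with $N$. This gives (1).

Let $u\in\sU^p$ be nonzero and primitive, and write $u=Ny$ with $y$ primitive. Then $N^2y=0$, so $y$ defines an $N$-primitive class in $\Gr^W_{m+1}$. The Hodge class $u$ survives in $\Gr^W_{m-1}$, and $N:\Gr^W_{m+1}\to\Gr^W_{m-1}(-1)$ is an isomorphism. So the class of $y$ is nonzero of type $(p,p)$. By Schmid's polarization theorem \cite[Theorem 6.16]{Schm},
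\[
(-1)^{m(m-1)/2}\int_{X_\e}L^{n-2p}y\cup Ny
\]
is nonzero, with a sign that depends only on the orientation convention for $T$. Since $(-1)^{m(m-1)/2}=-(-1)^p$, this gives (2).
\end{proof}

\section{The map $ch_\phi$ and its properties}\label{sec:ch}

In this section and the next, $\pm$ denotes a sign that depends only on orientation conventions.

\subsection{Construction}
An object $E\in MF(X,f)$ need not be a factorization, so it has no symbol. To obtain one we add a variable, as in Bass's definition of $K_{-1}$.

Let $w$ be the coordinate on a new affine line, and let $i:X\to X\times\A^1$ be the zero section. The object $i_*E\in MF(X\times\A^1,f)$ is the cone of multiplication by $w$ on the pullback of $E$, so its class in $K_0$ is zero. By Thomason's theorem on dense subcategories \cite[Theorem 2.1]{Th2}, it is isomorphic to a factorization $P$. Since $P$ is locally contractible where $w\ne0$, the sheaf
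\[
M=\coker(d_1)|_{X_0\times\Gm}
\]
is a vector bundle.

Let $B=\{|w|\le1\}$, with boundary $S^1$. The complex $P$ is fiberwise exact on the compact set $X_0\times S^1$. Choose topological complements there to $\ker d_0\subseteq P_0$ and $\ker d_1\subseteq P_1$. The first is isomorphic to $M$; call the second $M'$. Extend both to subbundles on a neighborhood. For small $\e<1$, on $X_\Delta\times S^1$ we have $P_0=M\oplus d_1M'$ and $P_1=d_0M\oplus M'$. So both bundles are identified with $M\oplus M'$, and we choose metrics on $P$ for which these identifications are isometries onto an orthogonal sum. On $X_\Delta\times S^1$ we then have
\begin{equation}\label{normal}
d_1=f\oplus1,\qquad d_0=1\oplus f,\qquad\sigma_P=(f+1)\oplus(1+\bar f).
\end{equation}

By \eqref{square} and \eqref{normal}, $\sigma_P$ is invertible on $(\Sigma_+\times B)\cup(X_\Delta\times S^1)$. Let $\tau\in H^2(B,S^1)$ be the Thom class. We define $ch_\phi(E)\in\Phi^{\ev}$ by
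\[
ch(\sigma_P)=ch_\phi(E)\times\tau\quad\text{in }H^{\ev}\big((X_\Delta,\Sigma_+)\times(B,S^1)\big).
\]

\begin{prop}\label{chprop}
This defines a homomorphism $ch_\phi=(v,u):K_0(mf(X,f))_\Q\to\bigoplus_p(\sV^p\oplus\sU^p)$, independent of all choices, with the following properties.
\begin{enumerate}
\item $\nu^*v(\alpha)=ch(e(\nu^*\alpha))$.
\item $u(E)=\pm\int_{S^1}ch(M)=\pm ch(\partial[E])$ in $H^{\mathrm{odd}}(X_0)$.
\item $ch_\phi(\gamma\alpha)=ch(\gamma)\,ch_\phi(\alpha)$ for $\gamma\in K_0(X)$.
\item For every algebraic class $y$ on $Y$, the pair $(\mu\nu_*y,0)$ lies in the image of $ch_\phi$.
\item For the dual $E^\vee\in MF(X,-f)$, the components of index $p$ satisfy $v_p(E^\vee)=(-1)^pv_p(E)$ and $u_p(E^\vee)=(-1)^pu_p(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a\in\Phi^{\ev}$ be the class attached to $P$. We compute its two components under \eqref{split}.

\smallskip\noindent\textbf{Step 1: The class $\rho(a)$.}
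The pullback of $P$ to $Y\times\A^1$ is a periodic complex with homology $i_*H_*(\nu^*E)$. Lemma \ref{periodic}(3) gives $\nu^*\rho(a)=ch(e(\nu^*E))$. This is a sum of Hodge classes, so $\rho(a)\in\bigoplus\sV^p$ by Lemma \ref{weights}(1).

\smallskip\noindent\textbf{Step 2: The class $\var(a)$.}
We restrict $\sigma_P$ to $\Sigma\times B$, relative to $(X_\e\times B)\cup(\Sigma\times S^1)$. For $0\le s\le1$, consider the maps
\[
d_1+sd_0^*\ \text{ on }X_\e\times B,\qquad\big((1-s)\e+s(f+1)\big)\oplus(1+s\bar f)\ \text{ on }\Sigma\times S^1 .
\]
They agree on the overlap by \eqref{normal}, and they equal $\sigma_P$ when $s=1$. The first is invertible because $(d+sd^*)^2=(1+s^2)\e+s(dd^*+d^*d)$, and the second because $\e<1$.

Take $s=0$, and identify $P_1$ with $P_0$ by $d_1$, which is invertible on all of $\Sigma\times B$. Our map becomes the identity on $X_\e\times B$ and $(\e/f)\oplus1$ on $\Sigma\times S^1$. So its class is, up to sign, the coboundary of
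\[
[\e/f]\cdot[M]\in KU^{-1}\big((\Sigma,X_\e)\times S^1\big).
\]
The Chern character of $[\e/f]$ is the pullback of a generator of the integral first cohomology of the circle $|t|=\e$. Hence $\var(a)=\pm\spe\int_{S^1}ch(M)$.

The bundle $M$ is pulled back from a smooth variety \cite[Lemma 18.2]{Fu}, so $ch_p(M)\in W_{2p}\cap F^p$. As $H^1(\C^*)=\Q(-1)$, we get $\int_{S^1}ch_p(M)\in\sU^p$.

\smallskip\noindent\textbf{Step 3: Comparison with $\partial$.}
Inside $D^b(X_0\times\A^1)$, let $\mathcal P$ be the perfect complexes and $\mathcal T$ the complexes supported on $w=0$. Let $\mathcal D$ be the thick subcategory they generate, and put $\mathcal P_0=\mathcal P\cap\mathcal T$. A morphism in either direction between an object of $\mathcal P$ and an object of $\mathcal T$ is killed by a power of $w$, so it factors through $\mathcal P_0$. Therefore, up to idempotent completion,
\[
\mathcal D/\mathcal P_0\simeq\mathcal P/\mathcal P_0\times\mathcal T/\mathcal P_0,\qquad\mathcal P/\mathcal P_0\simeq\Perf(X_0\times\Gm).
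\]
Modulo $\mathcal P$, the sheaf $\coker(d_1)$ is $i_*E$, which is a summand of an object of $\mathcal T$. So it lies in $\mathcal D$, and its two components are $M$ and $i_*E$. The boundaries of their classes in $K_{-1}(\mathcal P_0)$ therefore add up to zero. The second boundary is $i_*\partial[E]$. Taking Chern characters in $H^*(X_0\times(\C,\C^*))$ and dividing by $\tau$ gives $\int_{S^1}ch(M)=\pm ch(\partial[E])$.

\smallskip\noindent\textbf{Step 4: Conclusion.}
We have proved (1) and (2). By \eqref{split} and Lemma \ref{weights}(1), these formulas determine $a$. They show that it depends only on $[E]$, and does so additively. Property (3) is clear from the definition.

Let $\gamma\in K_0(Y)_\Q$. By (1), (2) and Lemma \ref{periodic}(2), we have $ch_\phi(q\nu_*\gamma)=(ch(\nu_*\gamma)|_{X_0},0)$. Now Grothendieck--Riemann--Roch gives (4).

The claim about $v$ in (5) follows from Lemma \ref{periodic}(1). The object $i_*(E^\vee)$ is represented by $P^\vee[1]$, whose map $d_1$ is the transpose of that of $P$ up to sign. On $X_0\times\Gm$ its cokernel is $(\ker d_1)^\vee\cong M^\vee$. The claim about $u$ now follows from (2).
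\end{proof}

\subsection{Comparison with periodic cyclic homology}

\begin{prop}\label{kernel}
If $ch_\phi(\alpha)=0$, then $\alpha$ vanishes in $K_0^{\tp}(MF(X,f))_\Q$. In particular, $ch_{HP}(\alpha)=0$.
\end{prop}

\begin{proof}
By Section \ref{ktop}, the groups $K_*^{\tp}(MF(X,f))$ are finitely generated, and there is an exact sequence
\[
H^{\ev}(X_0)\xrightarrow{c}H^{\ev}_{X_0}(X)\xrightarrow{q}K_0^{\tp}(MF(X,f))_\Q\xrightarrow{\partial}H^{\mathrm{odd}}(X_0).
\]
The map $c$ is multiplication by $[X_0]$. To see this, use \eqref{ladic}, and let $X^h$ be the base change of $X$ to the henselization of $\A^1$ at $0$. The restriction $K^\ell(X^h)\to K^\ell(X_0)$ is an equivalence by proper base change. Its composite with $c$ is multiplication by the Koszul complex of $f$, whose Chern character is $[X_0]$.

Let $\bar\alpha$ be the image of $\alpha$. By Proposition \ref{chprop}(2), $\partial\bar\alpha=0$, so $\bar\alpha\in\im q$.

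We claim that $\bar\alpha\in q(\im\nu_*)$. This may be checked after tensoring with $\Q_\ell$. Choose a finitely generated field $k_0\subseteq\C$ over which $X$, $f$, $\nu$ and $\alpha$ are defined. Through \eqref{ladic}, the group $\operatorname{Aut}(\C/k_0)$ acts on the sequence and fixes $\bar\alpha$. On the second term it acts by the Galois action on $\bigoplus_pH^{2p}_{X_0}(X,\Q_\ell(p))$. The quotient of this space by $\im\nu_*$ has strictly positive weights, as in the proof of Lemma \ref{weights}. The same holds for its quotient $\im q/q(\im\nu_*)$, which therefore has no invariants. This proves the claim.

Write $\bar\alpha=q\nu_*\gamma$ with $\gamma\in KU^0(Y)_\Q$, and put $g=ch(\nu_*\gamma)\in H^{\ev}_{X_0}(X)$. Let $\Gamma\subseteq Y\times X_0$ be the graph of $\nu$. The functor $\nu^*q\nu_*:\Perf(Y)\to MF(Y,0)$ is the integral transform with kernel $(1\times\nu)^*q\cO_\Gamma$. By Lemma \ref{periodic}(1) and (2), this kernel has the same Chern character as $(1\times\nu)^*[\cO_\Gamma]$. The latter is the class of the kernel of $\nu^*\nu_*$, formed through $X$. So the two functors induce the same map into $HP_0(MF(Y,0))$, and
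\[
\nu^*\mu(g)=ch(\nu^*\nu_*\gamma)=ch_{HP}(\nu^*\alpha)=\nu^*v(\alpha)=0 .
\]
Lemma \ref{weights}(1) gives $\mu(g)=0$. Since $g\in\im\nu_*$, Lemma \ref{weights}(2) gives $g\in\im c$. Hence $\bar\alpha=q(g)=0$.
\end{proof}

\section{Positivity of the Euler pairing}\label{sec:pos}

For $a=\sum a_p$ with $a_p\in\Hg^p$, put $a^\vee=\sum(-1)^pa_p$.

\begin{thm}\label{RR}
Under Assumptions \ref{ass}, for all $\alpha,\beta\in K_0(mf(X,f))_\Q$,
\[
\chi(\alpha,\beta)=S\big(ch_\phi(\alpha)^\vee,\ \td(X)\,ch_\phi(\beta)\big).
\]
\end{thm}

\begin{proof}
Let $E$ and $E'$ be objects. Choose factorizations $P$ and $P'$ representing $i_*(E^\vee)$ and $i_*E'$, in separate variables $w$ and $w'$. Since $E^\vee$ is an object for $-f$, they give classes
\[
a=ch_\phi(E^\vee)\in H^{\ev}(X_\Delta,\Sigma_-),\qquad b=ch_\phi(E')\in H^{\ev}(X_\Delta,\Sigma_+).
\]
The periodic complex $P\otimes P'$ on $X\times\A^2$ represents the pushforward of $\mathcal{H}om(E,E')$ along the zero section. Its operator $d+d^*$ is the graded tensor sum of those of $P$ and $P'$. So its symbol represents the product of their classes in relative $K$-theory. Lemma \ref{periodic}(3) gives
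\[
a\cup b=ch\big(e(\mathcal{H}om(E,E'))\big)\quad\text{in }H^{\ev}(X_\Delta,\Sigma)=H^{\ev}_{X_0}(X).
\]
By the local-to-global spectral sequence, $\chi(E,E')$ is the Euler characteristic of $e(\mathcal{H}om(E,E'))$. Riemann--Roch with supports \cite{BFM} yields
\begin{equation}\label{seifert}
\chi(E,E')=\int_Xa\cup\td(X)\,b .
\end{equation}

Write $\td(X)b=\iota x+\delta y$. Then $\mu x=\td(X)v(E')$ and $(T-1)y=\td(X)u(E')$. The last class is invariant, so $(T-1)^2y=0$ and $(T-1)y=Ny$. We have $\int a\cup\iota x=\int\rho(a)\cup x$. By Stokes' formula,
\[
\int_Xa\cup\delta y=\pm\int_{\Sigma_+}a\cup y=\pm\int_{X_\e}u(E^\vee)\cup y,
\]
because the restriction of $a$ to $H^*(\Sigma,\Sigma_-)=H^*(\Sigma_+,\partial\Sigma_+)$ is its variation. The signs do not depend on $n$ or on the degrees, since $a$ is even and $y$ is odd. With Proposition \ref{chprop}(5), this proves the theorem for the form $S_V\oplus\kappa'S_U$, where $\kappa'$ is some universal sign.

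It remains to check that $\kappa'=\kappa$, and one example suffices. Take an elliptic surface whose fiber $X_0$ is an irreducible nodal cubic. Then $\sV=0$, and $\sU^p=0$ for $p\ne1$. The category $MF(X,f)$ is that of $xy\in\C[[x,y]]$ \cite[Theorem 5.7]{Dy}, and its object $E=(x,y)$ has $\chi(E,E)=1$. Thus $-\kappa'S_U(u,u)=1$ for $u=u(E)$. Proposition \ref{HR}(2) says that $-\kappa S_U(u,u)>0$. Hence $\kappa'=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Suppose first that $f$ is projective. Part (1) is Proposition \ref{kernel}. In (2), $ch_\phi(\lambda^{n-2p}\alpha)$ is $L^{n-2p}a$ plus terms of higher degree. Theorem \ref{RR} and Proposition \ref{HR} give
\[
\chi(\alpha,\lambda^{n-2p}\alpha)=(-1)^pS(a,L^{n-2p}a)>0 .
\]

In general, choose $\bar X$ as in Proposition \ref{reduce}(2), and let $Z\sqcup Z'$ be the singular locus of $\bar X_0$. We define $ch_\phi$ for $X$ by restricting the map for $\bar X$ to the direct factor $MF(X,f)$. If $E$ is supported on $Z$, then $\sigma_P$ is invertible on $O\times B$ for some neighborhood $O$ of $Z'$. So $ch_\phi(E)$ has zero component in
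\[
H^*(Z',\phi_f)=\varinjlim_OH^*(O,O\cap\{\re f>0\}),
\]
and it lies in $H^*(Z,\phi_f)$.

The ample bundle on $\bar X$ restricts to $\cL^r$ for some $r>0$. Its class acts on $H^*(Z,\phi_f)$ as $rL$, and $\lambda$ is a rational polynomial in $1-[\cL^{-r}]$ with lowest term $(1-[\cL^{-r}])/r$. So the same computation applies.
\end{proof}

\section{Proof of the main theorem}

Under Assumptions \ref{ass}, let $A^p\subseteq\Hg^p$ be the space of \emph{leading terms}. Its elements are the components of index $p$ of those classes $ch_\phi(\alpha)$ whose components of index less than $p$ vanish. Multiplication by $\lambda$ shows that $LA^p\subseteq A^{p+1}$.

\begin{lem}\label{criterion}
If $L^{n-2p}A^p=A^{n-p}$ for all $p<n/2$, then $D_{nc}$ holds for $mf(X,f)$.
\end{lem}

\begin{proof}
The hypothesis and Proposition \ref{HR}(1) give $A^\bullet$ a Lefschetz decomposition. It is orthogonal for $S$, and the form is definite on each piece by Proposition \ref{HR}(2). Hence $S:A^p\times A^{n-p}\to\Q$ is perfect for every $p$.

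Suppose that $ch_{HP}(\alpha)\ne0$. By Proposition \ref{kernel}, $ch_\phi(\alpha)$ has a nonzero leading term $a\in A^p$. Choose $\beta$ with leading term $b\in A^{n-p}$ such that $S(a,b)\ne0$. By Theorem \ref{RR}, $\chi(\alpha,\beta)=(-1)^pS(a,b)\ne0$.
\end{proof}

\subsection{Arbitrary dimension}
Let $\eta$ be the generic point of $\A^1$. The geometric generic fiber $X_{\bar\eta}$ is defined over a field isomorphic to $\C$.

\begin{prop}\label{conditional}
Under Assumptions \ref{ass}, Conjectures $D(Y)$ and $B(X_{\bar\eta})$ together imply $D_{nc}$ for $mf(X,f)$.
\end{prop}

\begin{proof}
Let $\Alg\subseteq H^{\ev}(Y)$ be the space of algebraic classes. By $D(Y)$, we have $H^{\ev}(Y)=\Alg\oplus\Alg^\perp$. The operators $\nu^*\mu\nu_*$ and $\nu^*L$ are self-adjoint and preserve $\Alg$, so they preserve $\Alg^\perp$. By Lemma \ref{weights}(1),
\[
V^{\ev}=\mu\nu_*(\Alg)\oplus\mu\nu_*(\Alg^\perp),\qquad A_V:=\mu\nu_*(\Alg)=\{v\in V^{\ev}:\nu^*v\in\Alg\}.
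\]
Both summands are graded and stable under $L$, so $A_V$ inherits hard Lefschetz from $V^{\ev}$. By Proposition \ref{chprop}(1), (2), (4) and by \eqref{loc}, the image of $ch_\phi$ is $A_V\oplus A_U$, where
\[
A_U=\spe\,ch\big(K_{-1}(X_0)_\Q\big)\subseteq H^{\mathrm{odd}}(X_\e).
\]
By Lemma \ref{criterion}, it suffices to show that $A_U$ is an $\mathfrak{sl}_2$-submodule of $H^*(X_\e)$. We may check this in $H^*(X_\e)\otimes\Q_\ell=H^*(X_{\bar\eta},\Q_\ell)$.

A coherent sheaf on $X_\eta\times_\eta X_\eta$ extends to one on $X\times_{\A^1}X$. Since $X$ is regular and $f$ is flat and proper, the extension is the kernel of an $\A^1$-linear endofunctor of $\Perf(X)$. By base change this functor acts compatibly on the terms of
\[
K_{-1}(X_0)\longrightarrow K^\ell_{-1}(X_0)\xleftarrow{\ \cong\ }K^\ell_{-1}(X^h)\longrightarrow K^\ell_{-1}(X_{\bar\eta}),
\]
where $X^h$ is as in the proof of Proposition \ref{kernel}. So it preserves $A_U\otimes\Q_\ell$. By Grothendieck--Riemann--Roch, every cycle on $X_\eta\times_\eta X_\eta$ acts on cohomology as a rational combination of such functors.

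The operator $L$ is given by such a cycle. By $B(X_{\bar\eta})$, the operator $\Lambda$ is given by a cycle over $\bar\eta$. Its class is Galois invariant, so averaging gives a cycle over $\eta$. Thus $A_U$ is stable under $L$ and $\Lambda$.
\end{proof}

\subsection{Dimension at most six}
When $X_0$ is not reduced, classes coming from $K_{-1}(X_0)$ satisfy a condition finer than being Hodge classes. We need to know that hard Lefschetz respects this condition.

Assume that $(X_0)_{\mathrm{red}}$ has simple normal crossings. Let $\omega^\bullet$ be the analytic complex of relative logarithmic forms of $X$ over a small disc around $0$. Put $\omega_0^\bullet=\omega^\bullet\otimes\cO_{X_0}$, and filter both complexes by form degree. Define
\[
\sU^p_{dR}=\{u\in\sU^p:\text{the image of $u$ in $H^{2p-1}(X_0,\omega_0^\bullet)$ lies in $F^{p-1}$}\}.
\]

\begin{lem}\label{dR}
\begin{enumerate}
\item For every $\alpha$, we have $u_p(\alpha)\in\sU^p_{dR}$.
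\item For $2p\le n$, the map $L^{n-2p}:\sU^p_{dR}\to\sU^{n-p}_{dR}$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Omega^\bullet$ denote analytic K\"ahler forms. The bundle $M$ is pulled back from a smooth variety, so the image of $ch_p(M)$ in $H^{2p}(\Omega^\bullet_{X_0\times\C^*})$ lies in $F^p$. The projection $X_0\times\C^*\to X_0$ is Stein. Hence taking the coefficient of $dw/w$ defines a map to $H^{2p-1}(\Omega^\bullet_{X_0})$. This map sends $F^p$ to $F^{p-1}$, and up to a scalar it is compatible with $\int_{S^1}$. Now apply the filtered map $\Omega^\bullet_{X_0}\to\omega_0^\bullet$ and Proposition \ref{chprop}(2).

(2) We use two results of Steenbrink, both of which allow multiplicities in $X_0$. The sheaf $\mathcal H^j=R^jf_*\omega^\bullet$ is the Deligne extension of the cohomology bundle with residue eigenvalues in $[0,1)$ \cite[(2.18), (2.20)]{St1}. The sheaves $R^bf_*\omega^a$ are locally free \cite[(2.11)]{St2}. So the Hodge spectral sequence, which degenerates away from $0$, degenerates everywhere and commutes with base change. Thus the $F^a\mathcal H^j$ are subbundles, with fibers $F^aH^j(X_0,\omega_0^\bullet)$ at $0$.

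The map $L^{n-2p}:\mathcal H^{2p-1}\to\mathcal H^{2n-2p-1}$ is a horizontal isomorphism away from $0$. It is therefore an isomorphism of Deligne extensions. It carries the subbundle $F^{p-1}$ onto the subbundle $F^{n-p-1}$ away from $0$, and hence also at $0$. So a class $u\in\sU^p$ lies in $\sU^p_{dR}$ if and only if $L^{n-2p}u$ lies in $\sU_{dR}^{n-p}$. Now use Proposition \ref{HR}(1).
\end{proof}

\begin{prop}\label{six}
Under Assumptions \ref{ass}, suppose that $(X_0)_{\mathrm{red}}$ has simple normal crossings. Then $A^p=\sV^p\oplus\sU^p_{dR}$ for $p\le2$. If $n\le6$, then $D_{nc}$ holds for $mf(X,f)$.
\end{prop}

\begin{proof}
Lemma \ref{dR}(1) gives $A^p\subseteq\sV^p\oplus\sU^p_{dR}$ for all $p$. Let $p\in\{1,2\}$.

Polarizable Hodge structures are semisimple, so every $v\in\sV^p$ is $\mu\nu_*$ of a Hodge class in $H^{2p-2}(Y)$. That class is algebraic by the Lefschetz $(1,1)$-theorem. By Proposition \ref{chprop}(4), the pair $(v,0)$ lies in the image of $ch_\phi$.

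Now let $u\in\sU^p_{dR}$. If $p=2$, then $u$ vanishes in $H^3(X_0,\cO_{X_0})$, because $\omega_0^0=\cO_{X_0}$. By Proposition \ref{lef}, there is $\xi\in K_{-1}(X_0)_\Q$ such that $ch(\xi)$ is $u$ plus terms of higher degree. Lift $\xi$ to a class $\alpha$ using \eqref{loc}. By the previous paragraph, we may correct $\alpha$ so that $v_1(\alpha)=v_2(\alpha)=0$, without changing $u(\alpha)$. Hence $(0,u)\in A^p$. This proves the first claim.

Let $n\le6$ and $p<n/2$, so that $p\le2$. By Proposition \ref{HR}(1) and Lemma \ref{dR}(2),
\[
L^{n-2p}A^p=\sV^{n-p}\oplus\sU^{n-p}_{dR}\supseteq A^{n-p}.
\]
So Lemma \ref{criterion} applies.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{sec:red} we may take $k=\C$.

For (a) and (c), compactify $X$ as in Proposition \ref{reduce}(2), and take a log resolution of the zero fiber. Conjecture $D_{nc}$ passes to direct factors. So by Proposition \ref{reduce}(3), we may assume that Assumptions \ref{ass} hold and that $(X_0)_{\mathrm{red}}$ has simple normal crossings. Then (a) is Proposition \ref{six}. Part (c) follows from Proposition \ref{conditional}, since Conjecture $D$ for all varieties implies Conjecture $B$ for all varieties.

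For (b), note that $\phi_f[n]$ is a perverse sheaf on the compact variety $Z$. So $H^j(Z,\phi_f)=0$ for $|j-n|>\dim Z$. Under either hypothesis, there is no even cohomology outside degree $n$. A nonzero class $ch_\phi(\alpha)$ therefore has degree $n$ and is killed by $L$, and Theorem \ref{index}(2) gives $\chi(\alpha,\alpha)>0$. In that case $ch_{HP}(\alpha)\neq0$. If instead $ch_\phi(\alpha)=0$, then $ch_{HP}(\alpha)=0$ by Theorem \ref{index}(1), and so $\chi(\alpha,\alpha)=0$.

For the converse, let $Y$ be any smooth projective complex variety of dimension $n-2$. Then $(Y\times\A^2,xy)$ is a proper LG model of dimension $n$, with category $MF(Y,0)$. Let $\gamma\in K_0(Y)_\Q$ be numerically trivial on $Y$. For any $E\in MF(Y,0)$, the local-to-global spectral sequence gives $\chi(\gamma,E)=\chi(\gamma,e(E))=0$. Conjecture $D_{nc}$ then gives $ch(\gamma)=0$. By Riemann--Roch, this is $D(Y)$.
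\end{proof}

\begin{rem}\label{sharp}
The models $(Y\times\A^2,xy)$ also show that semi-definiteness requires the hypotheses in Theorem \ref{main}(b). If $Y$ is a curve of genus $g\ge2$, then $n=3$, $\dim Z=1$ and $\chi(\cO_Y,\cO_Y)=1-g<0$. If $Y=\mathbb P^2$, then $n=4$, $\dim Z=2$, and the ideal sheaf $I$ of a point has $\chi(I,I)=-1$.
\end{rem}

\section{Finite quotients}\label{sec:quot}

\begin{proof}[Proof of Corollary \ref{quot}]
We may shrink $X$ so that $0$ is the only critical value of $f$. For $g\in G$ and a root of unity $\zeta$, let
\[
r_{g,\zeta}:MF([X/G],f)\to MF(X^g,f)
\]
be the functor that restricts to $X^g$ and takes the $\zeta$-eigenspace of $g$. It has a right adjoint, given by pushforward and induction. So if $\alpha$ is numerically trivial, then so is each $r_{g,\zeta}\alpha$.

The form $df$ is $g$-invariant, so the critical points of $f|_{X^g}$ are critical for $f$. A component of $X^g$ on which $f$ is not identically zero is thus a proper LG model. A component on which $f$ vanishes lies in $Z$ and is projective. Its category is that of a proper LG model of dimension two larger. Under the stated hypotheses, Theorem \ref{main} applies to every component. Hence $ch_{HP}(r_{g,\zeta}\alpha)=0$.

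By \cite[Theorem 1.1]{CKS}, the periodic cyclic homology of $mf([X/G],f)$ is the twisted de Rham cohomology of the inertia stack. The isomorphism restricts to the inertia stack and twists by the canonical automorphism. So its component on $X^g$ is the map induced by $\sum_\zeta\zeta\, r_{g,\zeta}$. Therefore $ch_{HP}(\alpha)=0$.
\end{proof}

\appendix
\section{A Lefschetz theorem for $K_{-1}$}\label{app}

Let $X_0$ be a projective complex scheme whose reduction $R$ is a simple normal crossing divisor in a smooth variety. Write $ch_j:K_{-1}(X_0)_\Q\to H^{2j+1}(X_0)$ for the components of the Chern character. For reduced $X_0$, the Hodge-theoretic content of the next result is a case of Deligne's conjecture on $1$-motives, proved in \cite{BRS}. We give a direct argument that also handles nilpotents.

\begin{prop}\label{lef}
\begin{enumerate}
\item Every $u\in W_0H^1(X_0)$ equals $ch_0(\xi)$ for some $\xi\in K_{-1}(X_0)_\Q$.
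\item Suppose that $u\in W_2H^3(X_0)\cap F^1$ vanishes in $H^3(X_0,\cO_{X_0})$. Then there is $\xi\in K_{-1}(X_0)_\Q$ with $ch_0(\xi)=0$ and $ch_1(\xi)=u$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: From Zariski cohomology to $K$-theory.}
The universal line bundle gives a map of presheaves of spectra $\Sigma^\infty_+B\cO^\times\to K$. Rationally, the source is the bar complex of $\cO^\times$. The natural chain map $[a_1|\cdots|a_j]\mapsto a_1\wedge\dots\wedge a_j$ is a quasi-isomorphism from this complex to $\bigoplus_j\bigwedge^j(\cO^\times_\Q)[j]$. By Zariski descent \cite{TT}, the summands $j=0,1$ give a map
\[
H^1_{\Zar}(X_0,\Q)\oplus H^2_{\Zar}(X_0,\cO^\times_\Q)\longrightarrow K_{-1}(X_0)_\Q .
\]
By the Yoneda lemma, a map from $\Sigma^\infty_+B\cO^\times$ to Betti cohomology is determined by a class in $H^*(B\C^*)$. Hence $ch_0$ and $ch_1$ are the two projections, followed respectively by the comparison map and, up to sign, by the boundary $c_1$ of the exponential sequence. It suffices to show that $u$ comes from $H^1_{\Zar}(X_0,\Q)$ in case (1), and from $H^2_{\Zar}(X_0,\cO^\times_\Q)$ in case (2).

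Let $R_a$ be the disjoint union of the $(a+1)$-fold intersections of components of $R$. The sheaves $\Q$, $\cO$ and $\cO^\times$ on $R$ are resolved by the corresponding sheaves on $R_\bullet$. For $\Q$ this resolution is flasque in the Zariski topology. So $H^1_{\Zar}(X_0,\Q)$ is the first cohomology of the dual complex, which is $W_0H^1(X_0)$. This proves (1).

\smallskip\noindent\textbf{Step 2: The reduced case.}
For a projective scheme $Q$, put
\[
\mathcal C(Q)=\operatorname{cone}\big(c_1:R\Gamma_{\Zar}(Q,\cO^\times_\Q)[-1]\to R\Gamma(Q(\C),\Q)\big).
\]
To prove (2), we must show that $u$ vanishes in $H^3\mathcal C(X_0)$. We first show that its image $\bar u$ in $H^3\mathcal C(R)$ vanishes.

The exponential sequence gives a natural map $\mathcal C(Q)\to R\Gamma(Q,\cO)$. For smooth $Q$, we have $H^b_{\Zar}(Q,\cO^\times)=0$ when $b\ge2$. Together with GAGA, this gives
\[
H^b\mathcal C(Q)=H^b(Q,\cO)\ \ (b\le1),\qquad H^2\mathcal C(Q)=H^2(Q)/NS(Q)_\Q .
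\]
By the Lefschetz $(1,1)$-theorem and semisimplicity, no subquotient of the last Hodge structure contains a nonzero Hodge class.

Consider the spectral sequence $E_1^{a,b}=H^b\mathcal C(R_a)\Rightarrow H^{a+b}\mathcal C(R)$. It receives a map from the weight spectral sequence of $H^*(R)$. Since $u\in W_2$, the class $\bar u$ lies in filtration $a\ge1$. Its image in $E_\infty^{1,2}\subseteq E_2^{1,2}$ is a Hodge class, so it is zero. Thus $\bar u$ lies in filtration $a\ge2$, which involves only the rows $b\le1$.

Our spectral sequence also maps to the one for $H^*(R,\cO)$. The latter degenerates at $E_2$, being $\Gr_F^0$ of the weight spectral sequence. On the rows $b\le1$ the map is an isomorphism at $E_2$. It follows by induction that all later differentials with target in these rows vanish. So the map is an isomorphism on these rows at $E_\infty$. Hence the part of $H^3\mathcal C(R)$ in filtration $a\ge2$ injects into $H^3(R,\cO)$. The hypothesis on $u$ now gives $\bar u=0$.

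\smallskip\noindent\textbf{Step 3: Nilpotents.}
Let $\mathcal N$ be the nilradical of $\cO_{X_0}$. By GAGA and the isomorphism $\log:1+\mathcal N\cong\mathcal N$, the maps $\mathcal C(X_0)\to\mathcal C(R)$ and $R\Gamma(X_0,\cO)\to R\Gamma(R,\cO)$ have the same fiber. This gives an exact sequence
\[
H^2\mathcal C(R)\oplus H^2(X_0,\cO)\to H^2(R,\cO)\to H^3\mathcal C(X_0)\to H^3\mathcal C(R)\oplus H^3(X_0,\cO).
\]
The first map is onto, because the surjection $H^2(R,\C)\to\Gr_F^0H^2(R,\C)=H^2(R,\cO)$ factors through $H^2(X_0,\cO)$. So the last map is injective. It kills the image of $u$ by Step 2 and the hypothesis. This proves (2).
\end{proof}

\begin{thebibliography}{BRTV}

\bibitem[AH]{AH} B.~Antieau and J.~Heller, \emph{Some remarks on topological $K$-theory of dg categories}, Proc. Amer. Math. Soc. \textbf{146} (2018); arXiv:1709.01587.

\bibitem[BRS]{BRS} L.~Barbieri-Viale, A.~Rosenschon and M.~Saito, \emph{Deligne's conjecture on $1$-motives}, Ann. of Math. \textbf{158} (2003).

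\bibitem[BFM]{BFM} P.~Baum, W.~Fulton and R.~MacPherson, \emph{Riemann--Roch for singular varieties}, Publ. Math. IH\'ES \textbf{45} (1975).

\bibitem[Bl]{Bl} A.~Blanc, \emph{Topological $K$-theory of complex noncommutative spaces}, Compos. Math. \textbf{152} (2016).

\bibitem[BRTV]{BRTV} A.~Blanc, M.~Robalo, B.~To\"en and G.~Vezzosi, \emph{Motivic realizations of singularity categories and vanishing cycles}, J. \'Ec. polytech. Math. \textbf{5} (2018).

\bibitem[BGS]{BGS} S.~Bloch, H.~Gillet and C.~Soul\'e, \emph{Algebraic cycles on degenerate fibers}, in Arithmetic geometry (Cortona, 1994), Cambridge Univ. Press, 1997.

\bibitem[BW]{BW} M.~K.~Brown and M.~E.~Walker, \emph{Standard conjecture $D$ for matrix factorizations}, Adv. Math. \textbf{366} (2020); arXiv:1905.04626.

\bibitem[CKS]{CKS} D.~Choa, B.~Kim and B.~Sreedhar, \emph{Riemann--Roch for stacky matrix factorizations}, Forum Math. Sigma \textbf{10} (2022); arXiv:2202.04418.

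\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem[Dy]{Dy} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011).

\bibitem[Ef]{Ef} A.~I.~Efimov, \emph{Cyclic homology of categories of matrix factorizations}, Int. Math. Res. Not. (2018).

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HLP]{HLP} D.~Halpern-Leistner and D.~Pomerleano, \emph{Equivariant Hodge theory and noncommutative geometry}, Geom. Topol. \textbf{24} (2020).

\bibitem[KL]{KL} M.~Kerr and R.~Laza, \emph{Hodge theory of degenerations, (I): consequences of the decomposition theorem}, Selecta Math. \textbf{27} (2021); arXiv:1901.01896.

\bibitem[KK]{KK} B.~Kim and T.~Kim, \emph{Standard conjecture $D$ for local stacky matrix factorizations}, arXiv:2204.09849.

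\bibitem[Kl]{Kl} S.~Kleiman, \emph{Algebraic cycles and the Weil conjectures}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[Li]{Li} D.~Lieberman, \emph{Numerical and homological equivalence of algebraic cycles on Hodge manifolds}, Amer. J. Math. \textbf{90} (1968).

\bibitem[MT]{MT} M.~Marcolli and G.~Tabuada, \emph{Noncommutative numerical motives, Tannakian structures, and motivic Galois groups}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem[Or]{Or} D.~Orlov, \emph{Matrix factorizations for nonaffine LG-models}, Math. Ann. \textbf{353} (2012).

\bibitem[PT]{PT} T.~P\u{a}durariu and Y.~Toda, \emph{Topological $K$-theory of quasi-BPS categories of symmetric quivers with potential}, arXiv:2309.08432.

\bibitem[Pr]{Pr} A.~Preygel, \emph{Thom--Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.

\bibitem[Sa]{Sa} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988).

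\bibitem[Schl]{Schl} M.~Schlichting, \emph{Negative $K$-theory of derived categories}, Math. Z. \textbf{253} (2006).

\bibitem[Schm]{Schm} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem[Shk]{Shk} D.~Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. \textbf{106} (2013).

\bibitem[Sho1]{Sho1} M.~Shoemaker, \emph{A topological Chern character for matrix factorizations}, arXiv:2607.21788.

\bibitem[Sho2]{Sho2} M.~Shoemaker, \emph{A localized Chern character for matrix factorizations and Hirzebruch--Riemann--Roch}, arXiv:2612.50548.

\bibitem[St1]{St1} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976).

\bibitem[St2]{St2} J.~Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

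\bibitem[Th1]{Th1} R.~W.~Thomason, \emph{Algebraic $K$-theory and \'etale cohomology}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985).

\bibitem[Th2]{Th2} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997).

\bibitem[TT]{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Birkh\"auser, 1990.

\end{thebibliography}
\end{document}
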